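\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Tn}{{\mathbb{T}^n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{{p(\cdot)}}
\newcommand{\q}{{q(\cdot)}}
\newcommand{\PO}{\mathcal{P}(\Omega)}

\title{Marcinkiewicz interpolation with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Marcinkiewicz interpolation theorem is known to fail for variable exponents. We prove that a sublinear operator of restricted weak type $\p$ which is bounded on $L_\infty$ is nevertheless bounded on $L_{t\p}$ for all $t>1$, provided that it commutes with translations or satisfies one weak type estimate with a finite constant exponent. No continuity of $\p$ is needed, only a $\log\log$ decay at infinity, which is sharp. This answers a question of Kempka and Vyb\'\i ral. More generally, we characterize the finite families of additional endpoints which give boundedness on $L_\p$ and on the Lorentz space $L_{\p,\q}$. We also show that maximal and singular operators are bounded on $L_{\p,\q}(\Rn)$ under an optimal $\log\log$-H\"older condition on $\q$.
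\end{abstract}
\maketitle

\section{Introduction}

The Marcinkiewicz interpolation theorem turns two weak estimates for a sublinear operator into strong estimates on all intermediate Lebesgue and Lorentz spaces. The weak estimates need only be checked on functions dominated by a characteristic function. We refer to \cite[Chapter 4]{BS} for the classical theory.

Analysis on the Lebesgue spaces $L_\p$ with variable exponent has had to develop without this tool, cf. \cite{CF,DHHR}. It rests instead on the boundedness of the Hardy--Littlewood maximal operator $M$, first proved in \cite{Di04}, and on extrapolation from weighted inequalities \cite{CFMP}. Diening, H\"ast\"o and Nekvinda \cite[Question 2.8]{DHN} asked whether the Marcinkiewicz theorem holds in this scale. Kempka and Vyb\'\i ral \cite{KV} introduced the Lorentz spaces $L_{\p,\q}$, which satisfy $L_{\p,\p}=L_\p$, and gave a counterexample. Their real interpolation theorem leads from the endpoints $\p$ and $\infty$ to the spaces $L_{t\p,q}$ with $t>1$ and $q$ constant, but not to $L_{t\p}$. They closed by asking for additional conditions on the operator under which Marcinkiewicz interpolation is valid.

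The aim of this paper is to answer this question and to provide a Marcinkiewicz theorem for the whole scale $L_{\p,\q}$. Very little has to be added. Let $\p$ be a measurable exponent, bounded away from $0$ and $\infty$. A special case of Theorem \ref{thm:two} states that
$$
T:L_\p\to L_{\p,\infty}\quad\text{and}\quad T:L_\infty\to L_\infty\qquad\text{imply}\qquad T:L_{t\p}\to L_{t\p},\quad t>1,
$$
if $T$ commutes with translations, or if $T$ is of weak type $(r,r)$ for a single constant $r<\infty$, which may be unrelated to $\p$. On the torus, and in the second case on any space of finite measure, nothing more is required of $\p$. On $\Rn$ it suffices that
$$
|p(x)-p_\infty|\le\frac{C}{\log\log(e^e+|x|)}.
$$
This rate is optimal even for convolution with the characteristic function of an interval. The theorem holds for any two proportional endpoints, and proportionality cannot be dropped.

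We deduce this from a general criterion, Theorem \ref{thm:main}. Suppose that $T$ is of restricted weak type at $s_0\p$ and $s_1\p$, where $s_0<1<s_1$, and at arbitrary further exponents $r_1(\cdot),\dots,r_m(\cdot)$. These define the asymmetric distance
$$
D(x,y)=\max_{1\le i\le m}\Bigl(\frac{p(x)}{r_i(x)}-\frac{p(y)}{r_i(y)}\Bigr)_+ .
$$
Then $T$ is bounded on $L_\p$ and on $L_{\p,\q}$ as soon as $1/p$ and $1/q$ satisfy two one-sided $\log$-H\"older conditions with respect to $D$. For exponents at least $1$ these conditions are also necessary, in a sense made precise there. In particular, on any $\sigma$-finite measure space and for merely measurable exponents, restricted weak type at the six exponents
$$
\frac{\p}{1\pm\varepsilon},\qquad \frac{\p}{1\pm\varepsilon/\p},\qquad \frac{\p}{1\pm\varepsilon/\q}
$$
implies boundedness on $L_{\p,\q}$. For constant $p$ and $q$ this is the classical diagonal theorem.

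As an application, let $1<p^-\le p^+<\infty$ and let $M$ be bounded on $L_\p(\Rn)$. We show that $M$ and all Calder\'on--Zygmund operators are then bounded on $L_{\p,\q}(\Rn)$ whenever $1/q$ is $\log\log$-H\"older continuous. This modulus is again optimal.

The paper is organized in the following way. Section 2 recalls the spaces and introduces the property of operators on which our method is based. Section 3 contains three elementary estimates, and Section 4 the interpolation argument. The results described above are proved in Section 5, together with the examples showing their sharpness. Section 6 lists some remaining questions.

Let us finally comment on related work. For $M$ itself, the exponents giving boundedness on $L_\p(\Rn)$ have been characterized by Diening \cite{Di05} and, recently, in \cite{GOR,Le}. Those proofs use the geometry of cubes, whereas our operators need no kernel and no positivity. Complex interpolation is available for variable exponents \cite{DHN,DHHR}, but it requires strong endpoint estimates. To our knowledge, boundedness results on the spaces of \cite{KV} have so far been restricted to $q=p$ or to constant $q$, see e.g. \cite{JZZW}. The results of \cite{EKS,Ro} concern a different, rearrangement invariant scale.

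\section{Definitions, old and new}

Throughout, $(\Omega,\mu)$ is a $\sigma$-finite measure space, and all sets and functions are measurable. The spaces $\Rn$ and $\Tn=\Rn/\Z^n$ carry the Lebesgue measure.

\subsection{Lebesgue spaces with variable exponents}
We write $p^-$ and $p^+$ for the essential infimum and supremum of $p$, and $\PO$ for the set of all $p:\Omega\to(0,\infty]$ with $p^->0$. We may assume that $p^-\le p\le p^+$ everywhere. The modular and the quasi-norm of $L_\p$ are
$$
\varrho_p(f)=\int_\Omega|f(x)|^{p(x)}\,d\mu(x),\qquad \|f\|_p=\inf\{\lambda>0:\varrho_p(f/\lambda)\le1\},
$$
where $t^\infty=0$ for $t\le1$ and $t^\infty=\infty$ for $t>1$. The functional $\|\cdot\|_p^{\min(1,p^-)}$ is subadditive. It follows directly from the definitions that
\begin{equation}\label{eq:mod}
\varrho_p(f)\le\lambda\quad\Longleftrightarrow\quad\|\lambda^{-1/p}f\|_p\le1
\end{equation}
for $\lambda>0$, and that
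\begin{equation}\label{eq:chi}
\|\chi_E\|_{sp}=\|\chi_E\|_p^{1/s},\qquad \|\mu(E)^{-1/p}\chi_E\|_p=1
\end{equation}
for $0<s<\infty$ and $0<\mu(E)<\infty$. In particular, if $a\le1/p\le b$ on $E$, then $\|\chi_E\|_p$ lies between $\mu(E)^a$ and $\mu(E)^b$.

\subsection{Lorentz spaces with variable exponents}
For $p,q\in\PO$, the space $L_{\p,\q}$ consists of all $f$ for which
\begin{equation}\label{eq:lorentz}
\|f\|_{p,q}=\inf_{(\lambda_k)}\ \sup_{k\in\Z}\ \bigl\|2^k\lambda_k^{-1/q}\chi_{\{|f|>2^k\}}\bigr\|_p
\end{equation}
is finite. The infimum is taken over all positive sequences with $\sum_k\lambda_k\le1$. Allowing $\sum_k\lambda_k\le C$ changes \eqref{eq:lorentz} at most by the factor $C^{1/q^-}$. Hence \eqref{eq:lorentz} is equivalent to the quasi-norm of $(2^k\chi_{\{|f|>2^k\}})_k$ in the space $\ell_\q(L_\p)$ of \cite{AH}, and so to the quasi-norm of \cite[Section 2.3]{KV}. It is monotone in $|f|$ and satisfies $\|2f\|_{p,q}=2\|f\|_{p,q}$.

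We have $\|f\|_{p,p}\approx\|f\|_p$, see \cite[Section 3]{KV}. This holds on every measure space, by \eqref{eq:mod} and because $\sum_k\varrho_p(2^k\chi_{\{|f|>2^k\}})$ lies between $\varrho_p(f/2)$ and $\varrho_p(Cf)$.

\subsection{Operators}
Let $\mathcal S$ be the space of simple functions vanishing outside a set of finite measure. We write $f\prec E$ if $f\in\mathcal S$ and $|f|\le\chi_E$. A map $T$ from $\mathcal S$ to the measurable functions is \emph{sublinear} if $|T(f+g)|\le|Tf|+|Tg|$ and $|T(cf)|=|c|\,|Tf|$ almost everywhere. It is of \emph{weak type} $\p$ if $\sigma\|\chi_{\{|Tf|>\sigma\}}\|_p\le A\|f\|_p$ for all $f$ and $\sigma>0$. It is of \emph{restricted weak type} $\p$ if
\begin{equation}\label{eq:rwt}
\sigma\|\chi_{\{|Tf|>\sigma\}}\|_p\le A\|\chi_E\|_p\qquad\text{for all }f\prec E\text{ and }\sigma>0.
\end{equation}
For $p=\infty$ both notions mean boundedness on $L_\infty$. If \eqref{eq:rwt} is only required for $0<\sigma\le1$, we say that $T$ is of \emph{Tauberian type} $\p$.

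Boundedness always refers to the inequality on $\mathcal S$. If $p^+<\infty$, it extends to $L_\p$ by density. For $M$ it extends to $L_{\p,\q}$ by monotone convergence.

The next notion is new. It says that $T$ carries almost nothing to places where a given function $w$ is noticeably larger. For $w=1/p$, it may be seen as a substitute for the condition $p\le q$ in the classical theorem for operators from $L_p$ to $L_q$, whose failure is behind the counterexample in \cite{KV}.

\begin{dfn}\label{dfn:respect}
Let $p\in\PO$ and let $w:\Omega\to\R$ be bounded. We say that $T$ \emph{respects $w$ on $L_\p$} if there are $K>0$ and constants $C_N$, $N\in\N$, with the following property. Whenever $k\in\Z$, $L=|k|+3$, $a\in\R$, $f\prec E\subset\{w\le a\}$ and $\|\chi_E\|_p\le2^{-k}$, we have
\begin{equation}\label{eq:respect}
\bigl\|\chi_{\{|Tf|>L^{-N}\}\cap\{w>a+K/\log L\}}\bigr\|_p\le C_NL^{-N}2^{-k}\qquad\text{for all }N\in\N.
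\end{equation}
\end{dfn}

\section{Basic estimates}

We first record what two endpoints proportional to $\p$ give.

\begin{lem}\label{lem:ends}
Let $p\in\PO$ and $0<s_0<1<s_1\le\infty$, and put $\varepsilon_0=\min(1-s_0,s_1-1)$. Let $T$ be of restricted weak types $s_0\p$ and $s_1\p$. Then
$$
\|\chi_{\{|Tf|>\kappa2^d\}}\|_p\lesssim\kappa^{-2}\,2^{-d-\varepsilon_0|d|}\,\|\chi_E\|_p
$$
for all $f\prec E$, $d\in\Z$ and $0<\kappa\le1$.
\end{lem}
\begin{proof}
By \eqref{eq:chi}, we have $\|\chi_{\{|Tf|>\sigma\}}\|_p\le(A/\sigma)^{s_i}\|\chi_E\|_p$ if $s_i<\infty$. If $s_1=\infty$, the level set is null for $\sigma>A$. In both cases we obtain the bound $C\min(\sigma^{-1+\varepsilon_0},\sigma^{-1-\varepsilon_0})\|\chi_E\|_p$. Now put $\sigma=\kappa2^d$.
\end{proof}

For such operators and fixed $N$, it is therefore enough to verify \eqref{eq:respect} for large $L$. The next lemma shows how a third endpoint produces decay.

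\begin{lem}\label{lem:sep}
Let $p,r\in\PO$ with $p^+<\infty$, and let $g=p/r\le G$ for some $G>0$. Let $T$ be of Tauberian type $r(\cdot)$ with constant $A$. Suppose that $k\in\Z$, $f\prec E$, $\|\chi_E\|_p\le2^{-k}$ and
$$
kg(x)\ge kg(y)+\Delta\qquad\text{for all }x\in E,\ y\in Y.
$$
If $0<\sigma\le1$ and $\gamma:=A\sigma^{-1}2^{-\Delta}<1$, then $\|\chi_{\{|Tf|>\sigma\}\cap Y}\|_p\le\gamma^{1/G}2^{-k}$.
\end{lem}
\begin{proof}
Put $b=\inf_E kg$ and $F=\{|Tf|>\sigma\}\cap Y$. Since $\varrho_r(2^{kg}\chi_E)\le\varrho_p(2^k\chi_E)\le1$, we have $\|\chi_E\|_r\le2^{-b}$. Consequently
$$
\|2^{kg}\chi_F\|_r\le2^{b-\Delta}A\sigma^{-1}2^{-b}=\gamma .
$$
Where $r=\infty$ we have $2^{kg}=1>\gamma$, so $r$ is finite almost everywhere on $F$. Thus $\int_F\gamma^{-r}2^{kp}\,d\mu\le1$, and it remains to use $r\ge p/G$.
\end{proof}

The last lemma supplies the test functions for our negative results.

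\begin{lem}\label{lem:test}
Let $p,q\in\PO$ and let $I$ be a set of $J$ consecutive integers. Suppose that $\|\chi_{G_k}\|_p\approx2^{-k}$ and $a\le1/q\le b$ on $G_k$ for all $k\in I$. Then $h=\max_{k\in I}2^k\chi_{G_k}$ satisfies $J^a\lesssim\|h\|_{p,q}\lesssim J^b$.
\end{lem}
\begin{proof}
We have $\{h>2^j\}=\bigcup_{k>j}G_k$, and so $\|2^j\chi_{\{h>2^j\}}\|_p\lesssim2^{-\operatorname{dist}(j,I)}$. The upper bound follows by taking $\lambda_j=cJ^{-1}2^{-\min(1,q^-)\operatorname{dist}(j,I)}$ in \eqref{eq:lorentz}. If $\sum_j\lambda_j\le1$, then $\lambda_{k-1}\le1/J$ for some $k\in I$. Since $G_k\subset\{h>2^{k-1}\}$, this gives the lower bound.
\end{proof}

\section{Interpolation}

All our positive results are derived from the following theorem.

\begin{thm}\label{thm:interpol}
Let $p,q\in\PO$ and $0<s_0<1<s_1\le\infty$. Let $T$ be a sublinear operator of restricted weak types $s_0\p$ and $s_1\p$ which respects $1/p$ and $1/q$ on $L_\p$. Then $T$ is bounded on $L_{\p,\q}$.
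\end{thm}

As in the classical proof, we split $f$ according to its size. Each piece is then cut twice more, first along the values of $1/q$ and then along those of $1/p$. The widths of the cuts depend on $f$. They are chosen so that the factors $\lambda^{-1/q}$ in \eqref{eq:lorentz} and $\lambda^{-1/p}$ in \eqref{eq:mod} are almost constant on each slice and change geometrically from one slice to the next.

\begin{proof}
Put $u=1/p$, $v=1/q$ and $L_k=|k|+3$. By homogeneity it is enough to show that $\|Tf\|_{p,q}\lesssim1$ for $f\in\mathcal S$ with $\|f\|_{p,q}<6^{-v^+}$. No constant below depends on $f$ or on any of the indices.

\emph{Step 1. The decomposition.} Let $E_k=\{2^k<|f|\le2^{k+1}\}$. Choose a sequence $(\lambda_k)$ for which the supremum in \eqref{eq:lorentz} is at most $6^{-v^+}$, and define $\ell_k$ by $6e^{-\ell_k}=\lambda_k+L_k^{-2}$. Then
\begin{equation}\label{eq:level}
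1\le\ell_k\le4\log L_k,\qquad\sum_ke^{-\ell_k}\le1,\qquad\varrho_p(2^ke^{\ell_kv}\chi_{E_k})\le1 .
\end{equation}
For integers $0\le i\le\ell_kv^+$ we put
$$
E_{k,i}=E_k\cap\{i\le\ell_kv<i+1\},\qquad m_{k,i}=\varrho_p(2^ke^i\chi_{E_{k,i}})+e^{-\ell_k},
$$
and define $\ell_{k,i}$ by $6e^{-\ell_{k,i}}=m_{k,i}$. By \eqref{eq:level}, we have $\sum_im_{k,i}\lesssim1$ and $1\le\ell_{k,i}\le6\log L_k$. For integers $0\le h\le\ell_{k,i}u^+$ and $\alpha=(k,i,h)$ we put
$$
E_\alpha=E_{k,i}\cap\{h\le\ell_{k,i}u<h+1\},\qquad m_\alpha=\varrho_p(2^ke^i\chi_{E_\alpha})+e^{-2\ell_{k,i}} .
$$
Then $\sum_hm_\alpha\le m_{k,i}+(1+\ell_{k,i}u^+)e^{-2\ell_{k,i}}\lesssim m_{k,i}$, and therefore
\begin{equation}\label{eq:mass}
\sum_{i,h}m_{(k,i,h)}\lesssim1\qquad\text{for every }k.
\end{equation}
Since $e^{-2\ell_{k,i}}\le m_\alpha\le7e^{-\ell_{k,i}}$, there is $\beta_\alpha\in[1,2]$ with
$$
e^{-\beta_\alpha\ell_{k,i}}\le m_\alpha\le7e^{-\beta_\alpha\ell_{k,i}} .
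$$
By \eqref{eq:mod} we have $\|2^ke^im_\alpha^{-u}\chi_{E_\alpha}\|_p\le1$. Together with \eqref{eq:level}, this gives
\begin{equation}\label{eq:size}
\|\chi_{E_\alpha}\|_p\lesssim\tau_\alpha:=2^{-k}e^{-i-\beta_\alpha h}\qquad\text{and}\qquad\|\chi_{E_\alpha}\|_p\le2^{-k}.
\end{equation}
We write $f$ as the finite sum $\sum_\alpha2^{k+1}f_\alpha$ with $f_\alpha\prec E_\alpha$.

\emph{Step 2. Reduction to a single piece.} Fix $0<\delta\le1/4$ with
\begin{equation}\label{eq:delta}
e^{\delta(2+u^++v^+)}\le2^{\varepsilon_0/2},
\end{equation}
where $\varepsilon_0$ is as in Lemma \ref{lem:ends}. Consider the functions
$$
\xi_\alpha=\ell_kv-i,\qquad\eta_\alpha=\ell_{k,i}u-h .
$$
Summing first in $h$, then in $i$ and finally in $k$, we find $c_0\in(0,1)$ such that
$$
2c_0\sum_\alpha e^{-\delta(|j-k|+|\xi_\alpha|+|\eta_\alpha|)}\le1\qquad\text{on }\Omega\text{ for every }j\in\Z .
$$
By sublinearity, $\{|Tf|>2^j\}$ is covered, up to a null set, by the sets
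$$
G_{\alpha,j}=\bigl\{|Tf_\alpha|>c_02^{j-k}e^{-\delta(|j-k|+|\xi_\alpha|+|\eta_\alpha|)}\bigr\}.
$$
Put $\Lambda_j=\sum_ke^{-\delta|j-k|}e^{-\ell_k}$, so that $\sum_j\Lambda_j\lesssim1$. We claim that
\begin{equation}\label{eq:claim}
\|W_{\alpha,j}\chi_{G_{\alpha,j}}\|_p\le C,\qquad\text{where}\quad W_{\alpha,j}=2^j\Lambda_j^{-v}\bigl(e^{-\delta|j-k|}m_\alpha\bigr)^{-u}.
\end{equation}
If this holds, then \eqref{eq:mod} and \eqref{eq:mass} yield
$$
\varrho_p\bigl(C^{-1}2^j\Lambda_j^{-v}\chi_{\{|Tf|>2^j\}}\bigr)\le\sum_\alpha e^{-\delta|j-k|}m_\alpha\lesssim1
$$
for all $j$, and hence $\|Tf\|_{p,q}\lesssim1$.

To prove \eqref{eq:claim}, we fix $\alpha$ and $j$, omit them from the notation where possible, and write $d=j-k$ and $L=L_k$. We have
\begin{equation}\label{eq:W}
W\le2^je^{\delta(u^++v^+)|d|}\,e^{\ell_kv+\beta\ell_{k,i}u}=2^de^{\delta(u^++v^+)|d|}\,\tau^{-1}e^{\xi+\beta\eta}.
\end{equation}
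Let $K$ be a constant for which Definition \ref{dfn:respect} holds with both $w=u$ and $w=v$. We put $H=1+6K$ and $\Gamma=\{\xi\le H,\ \eta\le H\}$.

\emph{Step 3. The estimate on $\Gamma$.} For integers $a,b\le H$, let $\Gamma_{a,b}$ be the part of $\Gamma$ where $\lfloor\xi\rfloor=a$ and $\lfloor\eta\rfloor=b$. Since $1\le\beta\le2$, we have $e^{\xi+\beta\eta}\lesssim e^{-|a|-|b|}$ on this set. We apply Lemma \ref{lem:ends} with $\kappa=c_0e^{-\delta(|d|+|a|+|b|+2)}$. By \eqref{eq:size}, \eqref{eq:W} and \eqref{eq:delta},
$$
\|W\chi_{G\cap\Gamma_{a,b}}\|_p\lesssim e^{\delta(2+u^++v^+)|d|}\,2^{-\varepsilon_0|d|}\,e^{-(1-2\delta)(|a|+|b|)}\le e^{-(|a|+|b|)/2}.
$$
Raising this to the power $\min(1,p^-)$ and summing over $a$ and $b$, we obtain $\|W\chi_{G\cap\Gamma}\|_p\lesssim1$.

\emph{Step 4. The estimate off $\Gamma$.} The functions $\ell_kv$, $\ell_{k,i}u$, $|\xi|$ and $|\eta|$ are bounded by $C\log L$. Hence there is a constant $B$ with
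$$
W\le L^B2^je^{\delta(u^++v^+)|d|},\qquad G\subset\{|Tf_\alpha|>L^{-B}e^{-\delta|d|}2^d\}.
$$
Lemma \ref{lem:ends}, the second inequality in \eqref{eq:size} and \eqref{eq:delta} give
$$
\|W\chi_G\|_p\lesssim L^{3B}2^{-\varepsilon_0|d|/2}.
$$
This proves \eqref{eq:claim} if $2^{\varepsilon_0|d|/2}\ge L^{3B}$. Otherwise $|d|\lesssim\log L$, and there is a constant $N\in\N$ with
$$
W\le L^N2^k,\qquad G\subset\{|Tf_\alpha|>L^{-N}\}.
$$
On $E_\alpha$ we have $v\le(i+1)/\ell_k$ and $u\le(h+1)/\ell_{k,i}$. Since $\ell_k,\ell_{k,i}\le6\log L$, every point outside $\Gamma$ satisfies
$$
v>\frac{i+1}{\ell_k}+\frac K{\log L}\qquad\text{or}\qquad u>\frac{h+1}{\ell_{k,i}}+\frac K{\log L}.
$$
As $T$ respects $v$ and $u$, it follows that $\|\chi_{G\setminus\Gamma}\|_p\lesssim L^{-N}2^{-k}$. Hence $\|W\chi_{G\setminus\Gamma}\|_p\lesssim1$, which together with Step 3 proves \eqref{eq:claim}.
\end{proof}

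\section{Marcinkiewicz interpolation theorems}

\subsection{Finitely many endpoints}
Let $p,r_1,\dots,r_m\in\PO$ with $p^+<\infty$. The functions $g_i=p/r_i$ are bounded, and we put
$$
D(x,y)=\max_{1\le i\le m}\bigl(g_i(x)-g_i(y)\bigr)_+ .
$$

\begin{dfn}\label{dfn:adm}
A bounded function $w:\Omega\to\R$ is \emph{admissible} if, after removing a null set from $\Omega$, there is $K>0$ such that the following holds for all integers $L\ge3$.
\begin{itemize}
\item[(A1)] If $D(x,y)\le1/L$, then $w(y)-w(x)\le K/\log L$.
\item[(A2)] There is a set $Z_L$ with $\mu(Z_L)\le e^L$ such that $x,y\notin Z_L$ and $D(y,x)\le1/L$ imply $w(y)-w(x)\le K/\log L$.
\end{itemize}
\end{dfn}

The arguments of $D$ appear in opposite orders in the two conditions. The first governs the large values of a function and the second its small values. Only large $L$ matter, since $K$ can be increased. Hence (A2) is automatic if $\mu(\Omega)<\infty$, and admissibility is unchanged when a finite measure $\nu\ll\mu$ is added to $\mu$.

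\begin{lem}\label{lem:adm}
Let $0<s_0<1<s_1\le\infty$. Let $T$ be sublinear, of restricted weak types $s_0\p$ and $s_1\p$, and of Tauberian types $r_1(\cdot),\dots,r_m(\cdot)$. Then $T$ respects every admissible function on $L_\p$.
\end{lem}
\begin{proof}
Let $w$ be admissible. We fix $N$ and take $k,L,a,f,E$ as in Definition \ref{dfn:respect}, with $L$ large. Put $L'=\lceil\sqrt L\,\rceil$ and $Y=\{w>a+2K/\log L\}$. Let $Z=\emptyset$ if $k>0$, and $Z=Z_{L'}$ if $k<0$. In the second case $\|\chi_Z\|_p\le e^{L'/p^-}$, so in both cases
\begin{equation}\label{eq:Z}
\|\chi_Z\|_p\le2^{-k}e^{-\sqrt L}.
\end{equation}
If $x\in E\setminus Z$ and $y\in Y\setminus Z$, then $w(y)-w(x)>K/\log L'$. By (A1) for $k>0$ and by (A2) for $k<0$, there is an index $i$ with
\begin{equation}\label{eq:gap}
kg_i(x)-kg_i(y)\ge|k|/L'.
\end{equation}

We partition $\Omega\setminus Z$ into $R\lesssim L^m$ cells on which every $kg_i$ oscillates by at most $1$, and put $\sigma=L^{-N}/(R+1)$. Then $\{|Tf|>L^{-N}\}\cap Y$ is covered by $Z$, by $\{|T(f\chi_Z)|>\sigma\}$, and by the $R^2$ sets
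$$
\{|T(f\chi_P)|>\sigma\}\cap P'\cap Y,\qquad P,P'\text{ cells}.
$$
The first two sets are estimated by \eqref{eq:Z} and Lemma \ref{lem:ends}. A set of the third kind is null unless $P$ meets $E$ and $P'$ meets $Y$. In that case \eqref{eq:gap} shows that Lemma \ref{lem:sep} applies with some $r_i$ and $\Delta=|k|/L'-2$. Altogether,
$$
\|\chi_{\{|Tf|>L^{-N}\}\cap Y}\|_p\lesssim L^{C}e^{-c\sqrt L}\,2^{-k}
$$
with $C$ depending on $N$. This implies \eqref{eq:respect} with $2K$ in place of $K$.
\end{proof}

We can now state the main result. Since $q=p$ is allowed in part (ii), it shows that both admissibility assumptions in part (i) are necessary.

\begin{thm}\label{thm:main}
Let $p,q,r_1,\dots,r_m\in\PO$ with $p^+<\infty$, and let $0<s_0<1<s_1\le\infty$.
\begin{itemize}
\item[(i)] Suppose that $1/p$ and $1/q$ are admissible. Then every sublinear operator of restricted weak types $s_0\p$, $s_1\p$ and of Tauberian types $r_1(\cdot),\dots,r_m(\cdot)$ is bounded on $L_\p$ and on $L_{\p,\q}$.
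\item[(ii)] Let $\mu$ be non-atomic, and let $s_0p\ge1$ and $r_i\ge1$ for all $i$. Suppose that $1/q$ is not admissible. Then there are a finite measure $\nu\ll\mu$ and a positive linear operator on $(\Omega,\mu+\nu)$ which is of weak types $s_0\p$, $s_1\p$, $r_1(\cdot),\dots,r_m(\cdot)$, but is unbounded on $L_{\p,\q}$.

One can take $\nu=0$ if \textup{(A2)} fails. One can also take $\nu=0$ if $\Omega=\Rn$ and $1/p$, $1/q$ and all $1/r_i$ are locally $\log$-H\"older continuous.
\end{itemize}
\end{thm}
\begin{proof}
Part (i) follows from Lemma \ref{lem:adm} and Theorem \ref{thm:interpol}, applied to the pairs $(p,p)$ and $(p,q)$. We prove (ii), writing $v=1/q$.

\emph{Step 1.} We show that for every large $H$ there are an integer $L$ and sets $P\ni x$, $P'\ni y$ with the following properties. The functions $1/p$, $v$ and $g_i$ oscillate by $O(1/L)$ on $P$ and on $P'$, we have
\begin{equation}\label{eq:jump}
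v(y)-v(x)>H/\log L,
\end{equation}
and one of these two cases occurs:
\begin{itemize}
\item[(a)] $D(x,y)\le1/L$, and $P$, $P'$ have measure at least $e^{-L}$;
\item[(b)] $D(y,x)\le1/L$, and $P$, $P'$ have measure at least $e^{L/2}$.
\end{itemize}
Note that \eqref{eq:jump} forces $L\ge e^{H/v^+}$. We shall only use the values $H=4l$ with large $l\in\N$.

For each $L$, partition $\Omega$ into $O(L^{m+2})$ cells on which $1/p$, $v$ and all $g_i$ oscillate by at most $1/L$. Suppose that (A2) fails. For large $L$, the cells of measure less than $e^{L/2}$ have total measure at most $e^L$. Their union cannot serve as $Z_L$ for all large $L$ with $K=H$, and we obtain (b) with two of the remaining cells.

Suppose that (A1) fails. After removing the countably many null cells, we find $x,y,L$ with \eqref{eq:jump} and $D(x,y)\le1/L$. In the $\log$-H\"older case, let $P$ and $P'$ be the balls of measure $e^{-L}$ around $x$ and $y$. In general, let them be the cells of $x$ and $y$, and give each an additional absolutely continuous mass $e^{-L}$. The total mass added for all $H=4l$ is finite, and this defines $\nu$. From now on $\mu$ denotes the enlarged measure.

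\emph{Step 2.} Let $I$ be the set of integers in $[CL,CL+L)$ in case (a), and in $[-cL,0)$ in case (b). If $C$ is large and $c$ is small, there are pairwise disjoint sets $E_k\subset P$ and pairwise disjoint sets $F_k\subset P'$, $k\in I$, with
$$
\mu(E_k)=2^{-kp(x)},\qquad\mu(F_k)=2^{-kp(y)}.
$$
We define
$$
T_Hf=\sum_{k\in I}\langle f\rangle_{E_k}\chi_{F_k},\qquad\text{where}\quad\langle f\rangle_E=\frac1{\mu(E)}\int_Ef\,d\mu .
$$
Let $r$ be one of the exponents $p,s_0p,s_1p,r_1,\dots,r_m$. Then $1/r$ oscillates by $O(1/L)$ on $P$ and on $P'$. The set $F^k=\bigcup_{j\ge k}F_j$ has measure comparable to that of $F_k$. Since $|k|\lesssim L$, it follows from \eqref{eq:chi} that
$$
\|\chi_{F^k}\|_r\approx\|\chi_{F_k}\|_r\approx2^{-kp(y)/r(y)}\lesssim2^{-kp(x)/r(x)}\approx\|\chi_{E_k}\|_r .
$$
The middle inequality uses the bound on $D$ together with the sign of $k$. In the same way $\|\chi_{E_k}\|_r\|\chi_{E_k}\|_{r'}\approx\mu(E_k)$, so H\"older's inequality gives $|\langle f\rangle_{E_k}|\,\|\chi_{E_k}\|_r\lesssim\|f\|_r$. If $k$ is the least index with $|\langle f\rangle_{E_k}|>\sigma$, then $\{|T_Hf|>\sigma\}\subset F^k$. Hence $T_H$ is of weak type $r(\cdot)$, uniformly in $H$.

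On the other hand, $T_H$ maps $f_H=\sum_k2^k\chi_{E_k}$ to $\sum_k2^k\chi_{F_k}$. As $I$ has $J\approx L$ elements, Lemma \ref{lem:test} and \eqref{eq:jump} show that
$$
\frac{\|T_Hf_H\|_{p,q}}{\|f_H\|_{p,q}}\gtrsim J^{H/\log L-O(1/L)}\gtrsim e^{H/2}.
$$

\emph{Step 3.} Put $T=\sum_l4^{-l}T_{4l}$. The set $\{|Tf|>\sigma\}$ is contained in $\bigcup_l\{|T_{4l}f|>2^l\sigma\}$, so $T$ has all the required weak types. By positivity, $\|Tf_{4l}\|_{p,q}\gtrsim4^{-l}e^{2l}\|f_{4l}\|_{p,q}$. Hence $T$ is unbounded on $L_{\p,\q}$.
\end{proof}

With suitably placed endpoints, no condition on the regularity or decay of the exponents remains.

\begin{cor}\label{cor:six}
Let $p,q\in\PO$ with $p^+<\infty$, and let $0<\varepsilon<\min(1,p^-,q^-)$. Let $T$ be sublinear and of restricted weak type $p/(1\pm\varepsilon w)$ for $w=1$, $w=1/p$ and $w=1/q$ and for both signs. Then $T$ is bounded on $L_\p$ and on $L_{\p,\q}$.
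\end{cor}
\begin{proof}
The choice $w=1$ provides $s_0$ and $s_1$. The other four exponents give $D(x,y)=D(y,x)\ge\varepsilon|w(x)-w(y)|$ for $w=1/p$ and $w=1/q$. Both functions are therefore admissible.
\end{proof}

\subsection{Two endpoints}
We now turn to the question posed in \cite[Section 6]{KV}. Let $p_0\in\PO$ with $p_0^+<\infty$, and let $p_1=sp_0$ with $1<s\le\infty$. For $0<\theta<1$ put
$$
\frac1{p_\theta}=\frac{1-\theta}{p_0}+\frac\theta{p_1}.
$$
We consider the following decay condition: there are constants $p_\infty$ and $K$ such that
\begin{equation}\label{eq:decay}
\mu\{|p_0-p_\infty|>\varepsilon\}\le\exp\bigl(\exp(K/\varepsilon)\bigr)\qquad\text{for }0<\varepsilon<1 .
\end{equation}
It always holds if $\mu(\Omega)<\infty$. For comparison, Nekvinda's decay condition \cite{Ne} amounts to \eqref{eq:decay} with a single exponential.

\begin{thm}\label{thm:two}
Let \eqref{eq:decay} hold, and let $T$ be a sublinear operator of restricted weak types $p_0(\cdot)$ and $p_1(\cdot)$. Assume one of the following:
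\begin{itemize}
\item[(i)] $T$ is of restricted weak type $r$, or only of Tauberian type $r$, for one constant $0<r<\infty$;
\item[(ii)] $\Omega=\Rn$ or $\Omega=\Tn$, and $T$ commutes with translations.
\end{itemize}
Then $T$ is bounded on $L_{p_\theta(\cdot)}$ for all $0<\theta<1$.

Conversely, let $\mu$ be non-atomic, $p_0\ge1$, $1\le r<\infty$ and $0<\theta<1$. If \eqref{eq:decay} fails, then some positive linear operator of weak types $p_0(\cdot)$, $p_1(\cdot)$ and $r$ is unbounded on $L_{p_\theta(\cdot)}$.
\end{thm}
\begin{proof}
\emph{Step 1.} We apply Theorem \ref{thm:main} with $p=q=p_\theta$, $m=1$ and $r_1=r$. Both $p_0$ and $p_1$ are constant multiples of $p$, and $D(x,y)=(p(x)-p(y))_+/r$. Since
$$
\frac1{p(y)}-\frac1{p(x)}\lesssim D(x,y),
$$
the function $1/p$ always satisfies (A1).

If $1/p(y)>1/p(x)$, then $D(y,x)=0$. Thus (A2) says exactly that $p_0$ oscillates by $O(1/\log L)$ outside a set $Z_L$ of measure at most $e^L$. This follows from \eqref{eq:decay} with $\varepsilon=K/\log L$. Conversely, assume (A2) and $\mu(\Omega)=\infty$. The closed convex hulls of the sets $p_0(\Omega\setminus Z_L)$ are pairwise intersecting compact intervals. They have a common point $p_\infty$, and \eqref{eq:decay} follows. This proves the theorem in case (i), as well as the converse. It remains to show that (ii) implies (i).

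\emph{Step 2.} On $\Rn$ we translate to infinity, as in \cite{Ho}. Let $|E|<\infty$. By \eqref{eq:decay}, the measure of $(E+h)\cap\{|p_0-p_\infty|>\varepsilon\}$ tends to zero as $|h|\to\infty$, for every $\varepsilon>0$. Since $p_0$ is bounded, this gives $\|\chi_{E+h}\|_{p_0}\to|E|^{1/p_\infty}$. If $f\prec E$ and $F\subset\{|Tf|>\sigma\}$ has finite measure, then $\sigma\|\chi_{F+h}\|_{p_0}\le A\|\chi_{E+h}\|_{p_0}$ for all $h$. In the limit we find that $T$ is of restricted weak type $p_\infty$.

\emph{Step 3.} On $\Tn$ we use Stein's method of random translations \cite{St}. Fix an even integer $R>p_0^+$. By \eqref{eq:chi} and \eqref{eq:rwt}, we have $|\{|Tf|>\sigma\}|\lesssim(\sigma^{-1}|E|^{1/p_0^+})^{p_0^-}$ for $f\prec E$. Any $g\in\mathcal S$ with $\|g\|_R=1$ can be written as $\sum_{j\ge0}2^jf_j$ with $f_j\prec E_j$ and $|E_j|\lesssim2^{-jR}$. Using the levels $c\sigma2^{-j(1+\varepsilon)}$ for $Tf_j$, where $2\varepsilon=R/p_0^+-1$, we obtain
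\begin{equation}\label{eq:measure}
|\{|Tg|>\sigma\}|\lesssim(\|g\|_R/\sigma)^{p_0^-}\qquad\text{for all }g\in\mathcal S .
\end{equation}

Now let $f\prec E$ and $0<\sigma\le1$, and suppose that $F=\{|Tf|>\sigma\}$ is not null. We have to show that $|F|\lesssim\sigma^{-R}|E|$. Put $N=\lceil1/|F|\rceil$, so that $|F|\le2/N$. We may assume $N|E|\le1$, since otherwise $|F|\le2|E|$.

Take independent uniformly distributed points $h_1,\dots,h_N\in\Tn$. The expected measure of $U=\bigcup_j(F+h_j)$ is $1-(1-|F|)^N\ge1/2$, so $|U|\ge1/4$ with probability at least $1/3$. At each point, $\sum_j\chi_{E+h_j}$ is a binomial variable with mean $N|E|\le1$, and its moment of order $R/2$ is $O(N|E|)$. By Markov's inequality, we can fix $h_1,\dots,h_N$ with
$$
|U|\ge\frac14,\qquad\int_{\Tn}\Bigl(\sum_j\chi_{E+h_j}\Bigr)^{R/2}dx\lesssim N|E| .
$$
Let $g=\sum_j\pm f(\cdot-h_j)$ with independent random signs. Khintchine's inequality gives $\mathbb E\|g\|_R^R\lesssim N|E|$. If $g'$ arises from $g$ by changing the $j$-th sign, then $|Tg|+|Tg'|\ge|T(g-g')|>2\sigma$ on $F+h_j$. Hence $|Tg(x)|>\sigma$ with probability at least $1/2$ for almost every $x\in U$. By \eqref{eq:measure} and Jensen's inequality,
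$$
\frac18\le\mathbb E\,|\{|Tg|>\sigma\}|\lesssim\bigl(\sigma^{-R}N|E|\bigr)^{p_0^-/R}.
$$
Thus $|F|\le2/N\lesssim\sigma^{-R}|E|$, and $T$ is of Tauberian type $R$.
\end{proof}

\begin{rem}
If $p_0\ge1$ is bounded and globally $\log$-H\"older continuous, then $M$ is of weak type $p_0(\cdot)$ by \cite{CDF}. Theorem \ref{thm:two} with $s=\infty$ gives its boundedness on $L_{tp_0(\cdot)}(\Rn)$ for all $t>1$. So the proof of the maximal theorem envisaged in \cite[Section 6]{KV} does work, and the only further property of $M$ it needs is translation invariance.
\end{rem}

\subsection{Maximal and singular operators on $L_{\p,\q}(\Rn)$}
Let
$$
d(x,y)=\frac{|x-y|}{\sqrt{1+|x|^2}\,\sqrt{1+|y|^2}}
$$
be the chordal metric on $\Rn$, and put
$$
\|\psi\|_{\log}=\sup_x|\psi(x)|+\sup_{x\ne y}|\psi(x)-\psi(y)|\log\Bigl(e+\frac1{d(x,y)}\Bigr).
$$
Finiteness of this norm is the usual global $\log$-H\"older continuity, cf. \cite[Section 4.1]{DHHR}. For the second exponent we need much less, namely
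\begin{equation}\label{eq:loglog}
\Bigl|\frac1{q(x)}-\frac1{q(y)}\Bigr|\le\frac K{\log\log(e^e+1/d(x,y))}\qquad\text{for all }x\ne y .
\end{equation}

\begin{thm}\label{thm:open}
Let $p,q\in\mathcal P(\Rn)$, where $p^+<\infty$ and $q$ satisfies \eqref{eq:loglog}. Let $0<s_0<1<s_1\le\infty$ and $0<\varepsilon<1/p^+$. Suppose that $T$ is sublinear and of restricted weak types $s_0\p$ and $s_1\p$. Suppose also that $T$ is of restricted weak type $(1/p+\psi)^{-1}$, with a common constant, for all real $\psi$ with $\|\psi\|_{\log}\le\varepsilon$. Then $T$ is bounded on $L_\p(\Rn)$ and on $L_{\p,\q}(\Rn)$.
\end{thm}
\begin{proof}
The constant functions $\psi=\pm\varepsilon$ give $D(x,y)=\varepsilon|p(x)-p(y)|$. By Lemma \ref{lem:adm}, $T$ respects $1/p$. In view of Theorem \ref{thm:interpol}, it remains to show that $T$ respects $v=1/q$.

Take $k,L,a,f,E$ as in Definition \ref{dfn:respect}, with $L$ large and $E\neq\emptyset$. By \eqref{eq:loglog}, every point of $Y=\{v>a+2K/\log L\}$ has chordal distance at least $e^{-\sqrt L}$ from $E$. We put
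$$
\psi(x)=-\frac{c\operatorname{sgn}k}{\sqrt L}\min\bigl(1,e^{\sqrt L}d(x,E)\bigr).
$$
Since $\min(1,e^{\sqrt L}t)\log(e+1/t)\lesssim\sqrt L$ for $t>0$, we have $\|\psi\|_{\log}\le\varepsilon$ for some $c=c(\varepsilon)>0$. For $r=(1/p+\psi)^{-1}$ we have $p/r=1+p\psi\le2$. As $\psi=0$ on $E$ and $k\psi=-c|k|/\sqrt L$ on $Y$, Lemma \ref{lem:sep} applies with $\Delta=cp^-|k|/\sqrt L$ and $\sigma=L^{-N}$. This gives \eqref{eq:respect} with $2K$ in place of $K$.
\end{proof}

If $\|1/p\|_{\log}<\infty$, the estimates at $s_0\p$ and $s_1\p$, with $s_0$ and $s_1$ close to $1$, are contained in the last hypothesis. Thus, just as for constant exponents, uniform restricted weak type on an open set of bounded $\log$-H\"older exponents implies strong type.

\begin{cor}\label{cor:M}
Let $1<p^-\le p^+<\infty$, let $M$ be bounded on $L_\p(\Rn)$, and let $q\in\mathcal P(\Rn)$ satisfy \eqref{eq:loglog}. Let $T$ be a sublinear operator with
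$$
\|Tf\|_{L_2(\omega)}\le\Phi([\omega]_{A_2})\|f\|_{L_2(\omega)}
$$
for all Muckenhoupt weights $\omega\in A_2$ and some increasing function $\Phi$. Then $T$ is bounded on $L_{\p,\q}(\Rn)$. This applies in particular to $M$ and to all Calder\'on--Zygmund operators.
\end{cor}
\begin{proof}
Let $\mathcal B$ be the class of exponents $r$ with $1<r^-\le r^+<\infty$ for which $M$ is bounded on $L_{r(\cdot)}$. We use three known facts.
\begin{itemize}
\item If $r\in\mathcal B$, then $r'\in\mathcal B$, and $sr\in\mathcal B$ for all $s$ close to $1$, see \cite[Theorem 8.1]{Di05}.
\item There are $0<\theta<1$ and $\bar p\in\mathcal B$ with $1/p=\theta/2+(1-\theta)/\bar p$, see \cite[Theorem 1.3]{DKS}.
\item If $r^->1$, the norm of $M$ on $L_{r(\cdot)}$ is bounded in terms of $n$, $r^-$ and $\|1/r\|_{\log}$, see \cite[Theorem 4.3.8]{DHHR}.
\end{itemize}
Let $\|\psi\|_{\log}\le\theta/4$. Put $1/r=1/p+\psi$ and $1/r_0=1/2+\psi/\theta$, so that $1/r=\theta/r_0+(1-\theta)/\bar p$. By H\"older's inequality,
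$$
Mf\le\bigl(M(|f|^{r/r_0})\bigr)^\theta\bigl(M(|f|^{r/\bar p})\bigr)^{1-\theta}.
$$
Hence $M$ is bounded on $L_{r(\cdot)}$ uniformly in $\psi$. The same argument applies to the conjugate exponents. Fix $s_0<1<s_1$ close to $1$. Then there is a common bound $B$ for $M$ on $L_{r(\cdot)}$ and on $L_{r'(\cdot)}$, valid for all the exponents $r$ occurring in Theorem \ref{thm:open}.

We finish with Rubio de Francia's extrapolation argument, cf. \cite{CFMP}. For non-zero $f\in\mathcal S$ and $g\in L_{r'(\cdot)}$, put $\mathcal Rf=\sum_{j\ge0}(2B)^{-j}M^j|f|$, and define $\mathcal Rg$ in the same way. The weight $\omega=\mathcal Rg/\mathcal Rf$ has $[\omega]_{A_2}\le4B^2$, and so
$$
\int|Tf||g|\le\|Tf\|_{L_2(\omega)}\|g\|_{L_2(1/\omega)}\le\Phi(4B^2)\int\mathcal Rf\,\mathcal Rg\lesssim\|f\|_r\|g\|_{r'} .
$$
Thus $T$ is uniformly bounded on these spaces $L_{r(\cdot)}$, and Theorem \ref{thm:open} applies.
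\end{proof}

\subsection{Specific counterexamples}
The following three examples show that the remaining hypotheses cannot be dropped.

\emph{The decay rate for convolution operators.} Let $\omega:[0,\infty)\to(0,1]$ be non-increasing with $\omega(x)\log\log x\to\infty$ as $x\to\infty$. We construct an exponent on $\R$ with $|p(x)-2|\le\omega(|x|)$ such that
$$
Sf(x)=\frac12\int_{x-1}^{x+1}f(y)\,dy
$$
is of weak type $\p$ but is unbounded on $L_{t\p}(\R)$ for every $1\le t<\infty$. Of course, $S$ is bounded on $L_r(\R)$ for all constant $1\le r\le\infty$.

Put $\varepsilon_k=\omega(2^{k+1})/2$ and $I_k=[2^k,2^{k+1})$ for $k\ge k_0$, where $k_0\in\N$ is so large that $k\varepsilon_k\ge1$ for all these $k$. Let $F_k\subset I_k$ meet each interval $[l,l+1)\subset I_k$, $l\in\Z$, in a set of measure $2^{-k\varepsilon_k}$. We set $p=2(1-\varepsilon_k)$ on $F_k$ and $p=2$ elsewhere.

If $\|f\|_p\le1$, then $f=f_1+f_2$ with $\|f_1\|_1\le1$ and $\|f_2\|_2\le1$. The sequence $(\int_l^{l+1}|f|)_l$ therefore has $\ell_2$-norm at most $2$, and $\{|Sf|>\sigma\}$ meets at most $9\sigma^{-2}$ of the intervals $[l,l+1)$. If $N_k\le2^k$ of them lie in $I_k$, then
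$$
\varrho_p(\sigma\chi_{\{|Sf|>\sigma\}})\le9+\sum_kN_k\sigma^2(2^k\sigma^2)^{-\varepsilon_k}\le18+\sum_{k:\,2^k\sigma^2<1}(2^k\sigma^2)^{1/2}\lesssim1 .
$$
So $S$ is of weak type $\p$. On the other hand, $f=\sum_{k=L}^{2L-1}(L2^k)^{-1/(2t)}\chi_{I_k\setminus F_k}$ satisfies $\varrho_{tp}(f)\le1$, while
$$
\varrho_{tp}(4Sf)\ge\sum_{k=L}^{2L-1}|F_k|(L2^k)^{\varepsilon_k-1}\ge L^{\varepsilon_{2L}}\to\infty\qquad(L\to\infty).
$$

\emph{Proportionality of the endpoints.} For $l\in\N$ and $J=2^{12l}$, choose sets $E,F_1,\dots,F_J\subset(0,1)$ of measure $2^{-4J}$. We take all these sets, for all $l$, pairwise disjoint. For $0\le\theta\le1$ put
$$
\frac1{p_\theta}=\frac12+\frac\theta4-\frac j{4J}\quad\text{on }F_j,\qquad\frac1{p_\theta}=\frac12+\frac\theta4\quad\text{elsewhere}.
$$
The operator $T_lf=\langle f\rangle_E\sum_{j=1}^J2^{-j}\chi_{F_j}$ is a contraction on $L_1$ and on $L_\infty$. Since $\|\chi_{F_j}\|_{p_\theta}=2^j\|\chi_E\|_{p_\theta}$, it is of weak type $p_\theta(\cdot)$ with constant $2$. For $f=\chi_E/\|\chi_E\|_{p_\theta}$ we have $\varrho_{p_\theta}(T_lf)=J$, and so $\|T_lf\|_{p_\theta}\ge J^{1/4}=8^l$. Hence $\sum_l4^{-l}T_l$ is bounded on $L_1$ and $L_\infty$ and is of weak types $p_0(\cdot)$ and $p_1(\cdot)$, but it is bounded on no $L_{p_\theta(\cdot)}$.

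\emph{The modulus of continuity of $\q$.} Let $\omega$ be a concave modulus of continuity with $\omega(t)\log\log(1/t)\to\infty$ as $t\to0$. On $\R$ put
$$
\frac1{q(x)}=1+\omega\bigl(\operatorname{dist}(x,\R\setminus(0,2))\bigr).
$$
Let $F_k=[4^{-k},2\cdot4^{-k}]$ and $E_k=-F_k$ for $L<k\le2L$, and let $f=\sum_k2^k\chi_{E_k}$. Then $4Mf\ge\sum_k2^k\chi_{F_k}$. Lemma \ref{lem:test} gives
$$
\|f\|_{2,q}\lesssim L,\qquad\|Mf\|_{2,q}\gtrsim L^{1+\omega(16^{-L})}.
$$
Since $\omega(16^{-L})\log L\to\infty$, the operator $M$ is unbounded on $L_{2,\q}(\R)$.

\section{Open problems}

Theorem \ref{thm:main} assumes that two of the endpoints are constant multiples of $\p$. The second example above shows that a different obstruction appears otherwise: one level set of $f$ may feed many level sets of $Tf$. We do not know a necessary and sufficient condition for a completely arbitrary finite family of endpoints.

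For irregular exponents, we proved the necessity of (A1) only after adding a finite measure to $\mu$. An exact criterion for a fixed measure would have to allow very small exceptional sets in (A1). This does not affect Theorem \ref{thm:two}, where (A1) is automatic.

Finally, the operator in the first example commutes with translations but not with dilations. It would be interesting to know whether \eqref{eq:decay} can be omitted from Theorem \ref{thm:two} for operators commuting with both. The spherical maximal operator seems to be a natural test case.

\end{document}
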